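# An elementary proof of the Bouchard–Mastel classification of 𝒲(gl_r) Airy structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Mastel classified the higher quantum Airy structures obtained from 𝒲(gl_r)-modules twisted by several cycles of equal length. We give a short self-contained proof, based on Wick's theorem and Lagrange interpolation. It uses no structure theory of 𝒲-algebras, no partition function and no topological recursion. We also determine exactly when their condition on zero modes is needed.

## 1. The theorem

### 1.1 The operators

Let $r=n\rho$. On polynomials in $\hbar^{1/2}$ and $x^j_p$ ($1\le j\le n$, $p\ge1$), put

$$K^j_p=\hbar\,\partial_{x^j_p},\qquad K^j_{-p}=p\,x^j_p,\qquad K^j_0=\hbar^{1/2}C_j\quad(C_j\in\mathbb C).$$

Each of $x^j_p$, $\hbar\partial_{x^j_p}$, $\hbar^{1/2}$ has degree 1. A *quantum $r$-Airy structure* is a family of differential operators $G_\gamma$ of degree at most $r$, one for each variable $x_\gamma$, such that

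- **(A1)** $G_\gamma=\hbar\partial_\gamma+(\text{terms of degree}\ge2)$;
- **(A2)** $[G_\alpha,G_\beta]=\hbar\sum_\gamma c_{\alpha\beta}^\gamma G_\gamma$ for some differential operators $c_{\alpha\beta}^\gamma$.

Infinite sums are allowed. Those we construct are finite when applied to any polynomial. We call a family *Airy* if its linear span has a basis that is a quantum $r$-Airy structure.

Let $\theta=e^{2\pi\sqrt{-1}/\rho}$. A *sheet* of the $j$-th cycle is a pair $a=(j,\ell)$ with $\ell\in\mathbb Z/\rho$. There are $r$ sheets. Put

$$z_a=\theta^\ell z,\qquad \varphi_a(z)=\sum_{p\in\mathbb Z}K^j_{-p}\,z_a^{\,p}.$$

Products of these fields are defined by Wick's rule. That is, we sum over all partial pairings, replace each pair by its contraction, and normally order the remaining fields. The contraction of $\varphi_a(z)$ with $\varphi_b(z')$ is $\hbar z_az'_b/(z_a-z'_b)^2$ if $a,b$ lie in the same cycle, and $0$ otherwise. Define $W_{i,k}$ by

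$$\prod_a\Big(w+\frac{\varphi_a(z)}{\rho}\Big)=\sum_{k\in\mathbb Z}P_k(w)\,z^{\rho k},\qquad P_k(w)=\sum_{i=0}^rW_{i,k}\,w^{r-i}. \tag{1}$$

Then $W_{0,k}=\delta_{k,0}$, and $W_{i,k}$ kills any given polynomial when $k\ll0$.

The operator $W^i_m$ of [BM] is $W_{i,\,i-1-m}$. The formulas in [BM, §3.1] are the Wick expansion of (1), grouped by cycle; their coefficients $\Psi$ are the resulting sums over distinct sheets.

Fix $s\ge1$ coprime to $\rho$, and $Q_1,\dots,Q_n\in\mathbb C$. The *dilaton shift* $K^j_{-s}\mapsto K^j_{-s}-Q_j$ turns $W_{i,k}$ into an operator $H_{i,k}$. Put

$$\mathcal H=\{H_{i,k}:\ 1\le i\le r,\ \ s(i-1)>\rho k\}.$$

This is the family of [BM]. Indeed, write $i=\kappa+l\rho$ with $1\le\kappa\le\rho$, and $m=i-1-k$. The inequality becomes

$$m\ge l(\rho-s)+\kappa-1-\lfloor s(\kappa-1)/\rho\rfloor+\delta_{\kappa,1}.$$

The *shift matrix* $M$ is the $n\times n$ matrix whose $j$-th row lists the coefficients of $\prod_{j'\ne j}(w-Q_{j'}^\rho)$.

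### 1.2 Statement

**Theorem.** *Let $n\ge2$, and consider the conditions*

- **(I)** *$M$ is invertible, and all $Q_j\neq0$ if $\rho>1$;*
- **(II)** *$s=1$, or $s=n=2$;*
- **(III)** *$\sum_jK^j_0=0$.*

*Then:*

1. *$\mathcal H\cup\{H_{1,0}\}$ is Airy if and only if (I), (II) and (III) hold.*
2. *$\mathcal H$ is Airy if and only if (I) and (II) hold and, in the case $s=2$, so does (III).*

Conditions (I) and (II) say that $M$ is invertible and one of the cases (a)–(d) of [BM, Theorem 3.5] holds. The statement of that theorem names only $\mathcal H$. Its proof adjoins the mode $H^1_0=H_{1,0}$ in every case, and obtains (III) for that reason. Part 1 is the theorem in this sense.

Part 2 settles the literal reading as well. Every assertion remains true except the necessity of (III) for $s=1$, which is false if $H_{1,0}$ is not adjoined.

Part 1 follows from part 2. We have $H_{1,0}=\sum_jK^j_0$, while a nonzero combination of operators satisfying (A1) contains a derivative. So $\mathcal H\cup\{H_{1,0}\}$ is Airy exactly when $H_{1,0}=0$ and $\mathcal H$ is Airy. We therefore prove part 2.

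### 1.3 Earlier proofs, and what is new

The classification is due to Bouchard and Mastel [BM]. Borot, Kramer and Schüler [BKS] independently proved sufficiency, for more general twists.

Both papers obtain (A2) from a theorem of Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN, §3.3]. It attaches to each partition of $r$ a left ideal of modes closed under $\hbar^{-1}[\cdot,\cdot]$. That theorem rests on the strong and free generation of the vertex algebra 𝒲(gl_r) and on highest weight modules. So does its later proof in [BBKN], which also allows shifted zero modes.

For necessity, [BM] show case by case that the index set does not come from a partition, and then invoke a converse of the partition theorem. Part 2 shows that this criterion is not valid in general: the index set of $\mathcal H$ omits $H_{1,0}$, so it never comes from a partition. In [BKS], necessary conditions come from computing the free energies $F_{0,3}$, $F_{1/2,2}$ and part of $F_{0,4}$.

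What is new here is the proof, together with the correction in part 2. None of the results above is assumed.

- Condition (A1) is solved by evaluating one polynomial at the $Q_j$ (§2).
- Necessity is read off from three monomials, for all values of the parameters (§3).
- Condition (A2) comes from one Wick identity (§4) and division with remainder (§5). Only products of two modes occur.

Several ideas have antecedents. The denominators in §2 are those of the Bouchard–Eynard kernel [BE]. The test in §3 is the first step of the existence proof in [KS], and its three obstructions correspond to the three free energies above. Quadraticity of the commutators is due to Lukyanov [L], and Procházka [P] studied it in a bilocal form like that of §4. Deducing closure from a vector killed by the constraints, built from a block decomposition, is the idea of [BBCCN]; see also [BCJ, BBKN].

## 2. The linear terms

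For $a=(j,\ell)$ put $t_a=\theta^{\ell s}Q_j$. The $t_a$ in cycle $j$ are the roots of $\tau^\rho-Q_j^\rho$.

If two of the $Q_j^\rho$ coincide, then $M$ has two equal rows. Otherwise its rows are, up to scalars, a Lagrange basis. Hence **(I) holds if and only if the $r$ numbers $t_a$ are distinct.**

The shift replaces $\varphi_a(z)$ by $\varphi_a(z)-t_az^s$. Putting $w=\tau z^s/\rho$ in (1) gives

$$z^s\prod_a\big(\tau-t_a+z^{-s}\varphi_a(z)\big)=\sum_{q\in\mathbb Z}E_q(\tau)z^{-q},\qquad E_q(\tau)=\sum_{s(i-1)-\rho k=q}\rho^iH_{i,k}\,\tau^{r-i}. \tag{2}$$

Thus $\mathcal H$ splits into blocks indexed by $q\ge1$. Each block has $n$ members, because $q$ determines $i$ modulo $\rho$. For $q\ge1$, the operator $E_q(\tau)$ has no term of degree 0, and its part of degree 1 is

$$[z^{-q}]\ \sum_a\varphi_a(z)\prod_{b\ne a}(\tau-t_b). \tag{3}$$

This involves only $K^1_q,\dots,K^n_q$. So linear combinations of $\mathcal H$ satisfying (A1) exist exactly when the $n$ linear parts in every block are independent. In that case the combinations are unique and form a basis of the span of $\mathcal H$.

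Suppose a value $t$ occurs twice among the $t_a$. Then (3) vanishes at $\tau=t$. Choose a block containing an operator with $i=r$. For this block, $E_q(t)$ is a nontrivial combination with zero linear part. So (I) is necessary.

Conversely, assume (I), as we do from now on. By (3), the combinations satisfying (A1) are

$$G_{j,q}=\frac{E_q(Q_j)}{\prod_{b\ne(j,0)}(Q_j-t_b)}. \tag{4}$$

They have degree at most $r$. It remains to decide when they satisfy (A2).

## 3. Necessity

Assume (A2). Let $g_\gamma$ be the polynomial $G_\gamma\cdot1$, reduced modulo $\hbar$. Terms linear in $\hbar^{1/2}$ are kept.

**A test.** *If every $g_\gamma$ has only terms of degree at least $N$, then the parts of degree $N$ satisfy*

$$\partial_\alpha g^{(N)}_\beta=\partial_\beta g^{(N)}_\alpha. \tag{5}$$

To prove this, apply (A2) to $1$, divide by $\hbar$, and reduce modulo $\hbar$. The right side has only terms of degree at least $N$. On the left, the products $(G_\alpha\cdot1)(G_\beta\cdot1)$ cancel, and terms with two or more derivatives disappear. By (A1), what remains is $\partial_\alpha g_\beta-\partial_\beta g_\alpha$ plus terms of degree at least $N$. Taking degree $N-1$ gives (5).

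Contractions vanish modulo $\hbar$, so (2) and (4) give

$$g_{j,q}=[z^{-q}]\ \psi_{(j,0)}\prod_{b\ne(j,0)}\Big(1+\frac{z^{-s}\psi_b}{Q_j-t_b}\Big),\qquad \psi_{(j,\ell)}=K^j_0+\sum_{p\ge1}p\,x^j_p\,\theta^{\ell p}z^p. \tag{6}$$

In particular:

> $(*)$ Every monomial of $g_{j,q}$ contains $\hbar^{1/2}$ or a variable of cycle $j$.

For $j\ne j'$, summing a geometric series gives

$$S_{jj'}(p):=\sum_{\ell\in\mathbb Z/\rho}\frac{\theta^{\ell p}}{Q_j-\theta^{\ell s}Q_{j'}}=\frac{\rho\,Q_j^{\rho-1-e}Q_{j'}^{\,e}}{Q_j^\rho-Q_{j'}^\rho},$$

where $0\le e<\rho$ and $p+es\equiv0\pmod\rho$. This is nonzero by (I). (For $\rho=1$ the numerator is 1.)

**The case $s\ge3$ is impossible.** By (6), $g_{1,1}$ contains $x^1_1x^2_{s-2}$ with coefficient $(s-2)S_{12}(s-2)\ne0$. By (5) with $N=2$, the polynomial $g_{2,s-2}$ contains $(x^1_1)^2$. This contradicts $(*)$.

**If $s=2$, then $C_j+C_{j'}=0$ for all $j\ne j'$.** By (6),

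$$\partial g^{(2)}_{j,1}/\partial x^{j'}_1=K^j_0\,S_{jj'}(1).$$

Here $e=(\rho-1)/2$, so $S_{j'j}(1)=-S_{jj'}(1)$. The claim follows from (5) with $N=2$. For $n=2$ it is condition (III).

**The case $s=2$, $n\ge3$ is impossible.** The relations just proved force all $C_j=0$. Then each $\psi_b$ is divisible by $z$, so (6) has no terms of degree 2, and (5) applies with $N=3$. Now $g_{1,1}$ contains $x^1_1x^2_1x^3_1$ with coefficient $S_{12}(1)S_{13}(1)\ne0$. Hence $g_{2,1}$ contains $(x^1_1)^2x^3_1$. This contradicts $(*)$.

This proves the "only if" half of part 2.

## 4. Commutators are quadratic

In §§4–5 only $r$ is fixed. A *realization* is a choice of a factorization $r=n\rho$ and of arbitrary zero modes $K^j_0\in\mathbb C[\hbar^{1/2}]$ in (1).

Say that $W_{i,k}$ has *weight* $i$ and *level* $k$. A *quadratic expression* is a formal linear combination of products $W_{i,k}W_{i',k'}$ in which the total level $k+k'$ is fixed and $k'$ is bounded above. The factor $W_{0,0}=1$ is allowed. The weight of the expression is the largest $i+i'$ that occurs. Only finitely many terms have $k'$ above any given bound, so the expression acts on polynomials in every realization.

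**Lemma.** *The commutator $[W_{i,k},W_{i',k'}]$ equals $\hbar$ times a quadratic expression of total level $k+k'$ and weight at most $i+i'-2$. Its coefficients lie in $\mathbb Q[\hbar]$ and are the same in all realizations.*

*Proof.* Put $X=z^\rho$, $Y=z'^\rho$, $\delta=X-Y$ and $\chi_a(z)=\varphi_a(z)/(\rho z^\rho)$. Let

$$W(u,X)=\prod_a\big(u+\chi_a(z)\big)=\sum_{i,k}W_{i,k}\,u^{r-i}X^{k-i}.$$

By Wick's theorem, the operator products $W(u,X)W(v,Y)$ and $W(v,Y)W(u,X)$ are the expansions, in $|X|>|Y|$ and $|Y|>|X|$ respectively, of

$$\Pi=\prod_a\big(u+\chi_a(z)\big)\big(v+\chi_a(z')\big).$$

The matrix elements of $\Pi$ are invariant under $z\mapsto\theta z$ and under $z'\mapsto\theta z'$. They are therefore Laurent polynomials in $X,Y$ divided by powers of $\delta$.

Put $\sigma=u+v$ and $\pi=uv$. Every polynomial in $u,v$ is uniquely of the form $f(\sigma,\pi)+v\,g(\sigma,\pi)$. Let $D$ act as $\partial/\partial\pi$ on $f$ and $g$. Then $U=\exp(-\hbar D/\delta^2)$ replaces $\pi$ by $\pi-\hbar/\delta^2$ in $f$ and $g$. We claim that **$U\Pi$ has no pole at $\delta=0$.**

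Work near $z=z'\ne0$. The only singular contractions are those of $\chi_a(z)$ with $\chi_a(z')$ on the same sheet. Each equals

$$\frac{\hbar\,zz'}{\rho^2XY(z-z')^2}=\frac{\hbar}{\delta^2}+\text{holomorphic}.$$

To check this, put $z/z'=e^{2t}$ and multiply by $4XY/\hbar$. The two fractions become $(\rho\sinh t)^{-2}$ and $(\sinh\rho t)^{-2}$, which have the same polar part at $t=0$.

Let braces denote Wick's rule with these terms $\hbar/\delta^2$ removed, and put $\tilde\pi=\pi+\hbar/\delta^2$. Then

$$\Pi=\Big\{\prod_a\Big(\tilde\pi+\sigma\chi_a(z')+\chi_a(z)\chi_a(z')+v\big(\chi_a(z)-\chi_a(z')\big)\Big)\Big\}.$$

Expand the product. A term with $l$ differences $\chi_a(z)-\chi_a(z')$ is $\delta^l$ times a holomorphic function. Indeed, write each difference as $\int_{z'}^z\chi_a'(\zeta_a)\,d\zeta_a$. Its sheet occurs nowhere else in the term, so the whole integrand is holomorphic.

Thus $\Pi$ is a polynomial in $\sigma$, $\tilde\pi$ and $\delta v$ with holomorphic coefficients. The identity

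$$(\delta v)^2=\delta\sigma\,(\delta v)-\delta^2\tilde\pi+\hbar$$

lets us take this polynomial of degree at most one in $\delta v$. Then $U$ simply replaces $\tilde\pi$ by $\pi$, which proves the claim.

The matrix elements of $U\Pi$ are therefore Laurent polynomials, and its two expansions agree:

$$\sum_{l=0}^{r}\frac{(-\hbar D)^l}{l!}\Big(\delta^{-2l}_{|X|>|Y|}\,W(u,X)W(v,Y)-\delta^{-2l}_{|Y|>|X|}\,W(v,Y)W(u,X)\Big)=0.$$

Take the coefficient of $u^{r-i}v^{r-i'}X^{k-i}Y^{k'-i'}$. The term $l=0$ is the commutator. Since $D$ lowers the degree in $u,v$ by two, the $l$-th term involves products of weight $i+i'-2l$. Counting the degree in $X,Y$ shows that their total level is $k+k'$.

Each expansion of $\delta^{-2l}$ contains only nonnegative powers of the variable of the right-hand factor, so the level of that factor is bounded above. The coefficients depend only on $r$ and the indices. ∎

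## 5. Remainders are closed under commutators

Write $r=\mu_1+\dots+\mu_h$ with positive integers $\mu_c$, and take parameters $\nu_1,\dots,\nu_h$. With $m_+=\max(m,0)$, put

$$f_k(w)=\prod_{c=1}^h(w+\nu_c)^{(\mu_c-k)_+}\quad(k\ge0),\qquad f_k=f_0\quad(k<0),\qquad d_k=\deg f_k.$$

Divide the polynomials of (1) with remainder:

$$P_k=A_kf_k+R_k,\qquad \deg R_k<d_k.$$

Then $A_k=0$ for $k<0$, $A_0=1$, and $\deg A_k<r-d_k$ for $k\ge1$. Call the $d_k$ coefficients of $R_k$ *constraints*. For $k\ge1$, call the $r-d_k$ coefficients of $A_k$ *free*.

**Proposition.** *In every realization, and for all $\nu_c\in\mathbb C[\hbar^{1/2}]$, the commutator of two constraints has the form $\hbar\sum(\text{operator})(\text{constraint})$.*

*Proof.* We reorder the commutator into such a sum plus an error term that is independent of the realization. We then show that the error vanishes by computing in an untwisted realization.

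**Step 1: reordering.** Treat the $\nu_c$ as indeterminates. Let $T_{i,k}$ be the coefficient of $w^{r-i}$ in $w^{d_k}A_k+R_k$. Omitting $T_{0,k}=0$ for $k\neq0$, these symbols are the constraints, the free coefficients and $1$. Since $f_k$ is monic,

$$T_{i,k}\in W_{i,k}+\sum_{i'<i}\mathbb C[\nu]\,W_{i',k}.$$

This change of generators is unitriangular. So the Lemma holds for the $T$'s, with coefficients in $\mathbb C[\hbar,\nu]$.

Order the $T$'s totally, with the constraints last. We claim that every quadratic expression can be rewritten, in all realizations at once, as $L+F$, where

- $L$ is a quadratic expression in which every right-hand factor is a constraint;
- $F$ is a finite $\mathbb C[\hbar,\nu]$-combination of products $TT'$ of non-constraints with $T\le T'$.

All generators of negative level are constraints, so only finitely many terms are of neither kind. Replace each such term $TT'$ by $T'T+[T,T']$. The product $T'T$ is of one of the two kinds, and the commutator has smaller weight. The claim follows by induction on weight.

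The commutator of two constraints therefore equals $\hbar(L+F)$. It remains to show that the coefficients of $F$ vanish. They are polynomials in $\nu$, so it suffices to do this when the $\nu_c$ are distinct complex numbers.

**Step 2: a realization in which the constraints kill 1.** Take $\rho=1$ and $n=r$. Divide the sheets $a=1,\dots,r$ into groups of sizes $\mu_1,\dots,\mu_h$, and let $c(a)$ be the group of $a$. Put $K^a_0=\nu_{c(a)}$. There are no contractions in (1), so

$$\sum_kX^k\,P_k(w)\cdot1=\prod_a\big(w+\xi_a(X)\big),\qquad \xi_a(X)=\nu_{c(a)}+\sum_{p\ge1}p\,x^a_pX^p. \tag{7}$$

No negative powers of $X$ occur. In any contribution to the coefficient of $X^k$, at least $\mu_c-k$ factors from group $c$ contribute $w+\nu_c$. This coefficient is therefore divisible by $f_k$. So every constraint kills $1$, and hence $F\cdot1=0$.

**Step 3: the polynomials $T\cdot1$, for $T$ free, are algebraically independent.** Fix $N$. It suffices to show that those of level at most $N$ have a surjective differential at one point. Take the point $\xi_a=\nu_{c(a)}+aX$.

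Let $B_1(w),\dots,B_N(w)$ be arbitrary polynomials with $\deg B_k<r-d_k$. Put

$$B(w,X)=\sum_{k=1}^NX^kf_k(w)B_k(w),\qquad \eta_a=\frac{B(-\xi_a,X)}{\prod_{b\ne a}(\xi_b-\xi_a)}.$$

With $c=c(a)$, the numerator is divisible by $X^{\mu_c}$, because $k+(\mu_c-k)_+\ge\mu_c$. The denominator vanishes at $X=0$ to order exactly $\mu_c-1$. Thus $\eta_a\in X\mathbb C[[X]]$, so $(\eta_a)$ is a tangent direction in the variables $x^a_p$.

Since $\deg_wB<r$, Lagrange interpolation gives

$$\sum_a\eta_a\prod_{b\ne a}(w+\xi_b)=B(w,X).$$

The left side is the derivative of (7) in this direction. So the derivative of $A_k\cdot1$ is $B_k$ for $1\le k\le N$. This proves surjectivity.

**Conclusion.** Modulo $\hbar$, every operator acts as multiplication by its value on $1$. In particular,

$$TT'\cdot1\equiv(T\cdot1)(T'\cdot1)\pmod\hbar.$$

Suppose some coefficient of $F$ is nonzero. Divide $F\cdot1=0$ by the largest power of $\hbar$ dividing all the coefficients, and set $\hbar=0$. The result is a nontrivial polynomial relation among the $T\cdot1$ with $T$ free. This contradicts Step 3. ∎

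## 6. Sufficiency

The dilaton shift is conjugation by a translation of the variables. So the Proposition holds with $H_{i,k}$ in place of $W_{i,k}$.

The family $\mathcal H$ consists of all $H_{i,k}$ with $i\ge1$ and $k<0$, together with, for each $k\ge0$, the lowest

$$\big(r-1-\lfloor\rho k/s\rfloor\big)_+ \tag{8}$$

coefficients of the shifted polynomial $P_k(w)$. We choose $\mu$ and $\nu$ so that these are the constraints.

**Case $s=1$.** Take

$$\mu=(\underbrace{n,\dots,n}_{\rho-1},\ n-1,\ 1),\qquad \nu=(0,\dots,0,\,H_{1,0}).$$

This is allowed because $H_{1,0}=\hbar^{1/2}\sum_jC_j$ is a scalar. For $k\ge1$ we get $f_k=w^{d_k}$ with

$$d_k=(\rho-1)(n-k)_++(n-1-k)_+=(r-1-\rho k)_+,$$

in agreement with (8). Also $f_0=w^r+H_{1,0}w^{r-1}$, so $R_0=\sum_{i\ge2}H_{i,0}w^{r-i}$. The nonzero constraints are therefore exactly $\mathcal H$, whatever the value of $\sum_jC_j$.

**Case $s=n=2$, with (III).** Write $\rho=2m+1$, and take

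$$\mu=(\underbrace{4,\dots,4}_{m},\ 2),\qquad\nu=0.$$

Then $f_k=w^{d_k}$, with $(d_1,d_2,d_3)=(3m+1,\,2m,\,m)$ and $d_k=0$ for $k\ge4$. This agrees with (8). Since $d_0=r$, the constraints are $\mathcal H$ together with $H_{1,0}$, which is zero by (III).

In both cases, the Proposition writes the commutator of two members of $\mathcal H$ as $\hbar\sum(\text{operator})(\text{member of }\mathcal H)$. By §2, the $G_{j,q}$ are obtained from $\mathcal H$ by an invertible constant matrix in each block. They therefore satisfy (A2). This proves part 2, and with it the Theorem. ∎
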